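# Stable spin-flipping states with arbitrary half-integer circulation in a polariton spinor ring condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polariton ring condensate has been observed to carry half a quantum of circulation while its circular polarization changes sign around the ring. That state was described by a fitted wave function. We prove that spin-flipping states arise as stable steady states of the driven-dissipative spinor Gross-Pitaevskii equation on a ring, with an unpolarized pump and no magnetic field, and that they occur with any half-integer circulation $m$. For strong interactions we classify the steady states, decide their nonlinear stability, and show that the circular polarization is proportional to the flow velocity times the rotation rate of the linear polarization. A weakly tilted ring with weak TE-TM splitting has, for each $m$, exactly one stable state of bounded energy whose polarization turns by $+\pi$. Its spin flips when $|m|$ is below an explicit threshold, and not above it. The circular polarization is small in this regime. At arbitrary interaction strength we give closed-form steady states that come arbitrarily close to the full fitted pattern; their stability remains open.

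---

A spinor condensate can carry half a quantum of circulation, because a phase change of $\pi$ can be compensated by a rotation of the polarization by $\pi$. For polaritons this was predicted by Rubo [1] and observed in Ref. [2]. In a Rubo state the handedness of the polarization is the same all around the vortex.

Liu, Snoke, Daley, Pfeiffer and West [3] found different behavior in a macroscopic ring. Their condensate was monoenergetic and had circulation $\pm\frac12$, but its handedness was opposite on the two sides of the cavity gradient. The polarization pattern was pinned to the gradient, while the sign of the circulation was random. They fitted the pattern with an ansatz and suggested the optical spin-Hall effect [4] as its cause. They did not derive the state from an equation of motion.

The closest later theory is that of Gulevich et al. [5]. They found half-quantum states of constant ellipticity, analyzed their linear stability, and continued them to nonuniform states in the presence of transverse-electric/transverse-magnetic (TE-TM) splitting; see also Ref. [6]. Their ring is conservative and rotationally symmetric, so nothing pins a pattern. Other work has treated a conservative ring with a defect [7], transient spin patterns in a tilted ring without interactions [8], and simulated half-vortices created by a spin-dependent pump [9]. To our knowledge, a stable steady state with a pinned spin flip and either direction of circulation has not been derived.

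Here we derive such states for every half-integer circulation. Gain and loss make polaritons flow along both arms of a tilted ring, as seen in Ref. [10]. Where the linear polarization rotates, the two circular components move at different speeds, and Bernoulli's law depletes the faster one. The faster component in one arm is the slower in the other, so the spin flips.

## I. Modeling the Pumped Ring

Let $\psi_\pm(\theta,t)$ be the circular components on a thin ring, and put $n_\pm=|\psi_\pm|^2$, $n=n_++n_-$ and $s=n_+-n_-$. The degree of circular polarization is $c=s/n$. We use the ring Hamiltonian of Ref. [5] with a potential, saturable gain [11], and energy relaxation $\eta>0$ in the form used in Ref. [8]:

$$\partial_t\psi_\pm=-(i+\eta)(H\psi)_\pm+G_\pm\psi_\pm,\qquad G_\pm=G(\theta,n_\pm,n_\mp).\tag{1}$$

Here $(H\psi)_\pm=\delta E/\delta\bar\psi_\pm$, with

$$E=\oint\Big\{|\psi_+'|^2+|\psi_-'|^2+\frac\Lambda2\big[(n-\rho)^2+\gamma s^2\big]-2\,\mathrm{Re}\,(\bar b\,\bar\psi_+\psi_-)\Big\}\,d\theta .\tag{2}$$

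The potential, measured from the chemical potential, is $-\Lambda\rho(\theta)$, so $\rho>0$ is the Thomas-Fermi density. The spin anisotropy $\gamma>0$ is close to 1 for polaritons. The function $b(\theta)$ splits the linear polarizations: $b=\Delta e^{2i\theta}$ is TE-TM splitting, and a constant $b=\delta$ is birefringence. The net gain $G$ is real and favors neither spin. The functions $\rho$, $b$ and $G$ are smooth.

The unit of energy is $\hbar^2/2m_{\rm eff}R^2$, about $0.6\ \mu$eV for $m_{\rm eff}=10^{-4}m_e$ and $R=25\ \mu$m. The interaction blueshift in these units is $\Lambda$, which is naturally large in a macroscopic ring.

A *steady state* is a solution $\psi(\theta)e^{-i\Omega t}$, taken up to a constant phase. When neither component vanishes we write

$$\psi_\pm=\sqrt{n_\pm}\,e^{i(\chi\mp\alpha)},\qquad \oint\chi'\,d\theta=2\pi m,\qquad\oint\alpha'\,d\theta=2\pi k .\tag{3}$$

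The linear polarization angle $\alpha$ is defined modulo $\pi$, and $m\pm k$ are integers. As in Ref. [3], we call the phase winding $m$ the circulation.

For a suitable choice of polarization axes and origin of $\theta$, the fit in Fig. 5 of Ref. [3] has the normalized Stokes vector

$$(\cos\zeta\cos\theta,\ \sin\theta,\ -\sin\zeta\cos\theta),\qquad \sin\zeta=2|f|\sqrt{1-f^2}\approx0.57,\tag{4}$$

where $f=-0.3$ is their fit parameter. This is a tilted great circle on the Poincaré sphere, with $k=\frac12$ in the convention (3).

## II. Classifying the Circulation States

As $\Lambda\to\infty$ the densities approach $\rho/2$, and the two phases obey separate equations:

$$(\rho\chi_0')'=\frac{\rho\,(G_0-\eta\Omega_0)}{1+\eta^2},\tag{5}$$

$$(\rho\alpha_0')'=\rho\,\mathrm{Im}\,(\bar b\,e^{2i\alpha_0}).\tag{6}$$

Here $G_0=G(\theta,\rho/2,\rho/2)$ and $\eta\Omega_0=\oint\rho G_0/\oint\rho$. Equation (5) has one solution for each $m$, up to a constant. Equation (6) contains neither $m$ nor the gain. Its solutions are the critical points of

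$$\mathcal F[\alpha]=\oint\rho\,\big[\alpha'^2-\mathrm{Re}\,(\bar b\,e^{2i\alpha})\big]\,d\theta,$$

whose second variation is given by the periodic operator

$$\mathcal J=-\partial_\theta\,\rho\,\partial_\theta+2\rho\,\mathrm{Re}\,(\bar b\,e^{2i\alpha_0}).$$

We call $\alpha_0$ *nondegenerate* if $\mathcal J$ is invertible, and *pinned* if $\mathcal J>0$. All of the following results are proved in the Appendix.

**Theorem 1.** *Fix $\gamma,\eta,\rho,b,G$ and the winding numbers $(k,m)$.*

*(a) For all sufficiently large $\Lambda$, each nondegenerate solution $\alpha_0$ of (6) gives a steady state of (1). In it, $n-\rho$, $\chi-\chi_0$ and $\alpha-\alpha_0$ are $O(\Lambda^{-1})$, and uniformly in $\theta$*

$$c(\theta)=\frac{2\,\chi_0'\,\alpha_0'}{\gamma\Lambda\rho}+O(\Lambda^{-2}).\tag{7}$$

*The function $\Lambda c$ converges together with its first derivative.*

*(b) If $\alpha_0$ is pinned, all nearby solutions of (1) converge exponentially to this state, up to a constant phase, at a rate bounded below independently of $\Lambda$. Otherwise the state is unstable.*

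*(c) Suppose that every solution of (6) with winding $k$ is nondegenerate, and fix $E_0$. For sufficiently large $\Lambda$ there is no other steady state with winding numbers $(k,m)$ and $E\le E_0$.*

For a uniform conservative ring, (7) reduces to the constant ellipticity found in Ref. [5]. In general, (7) says that the spin flips where the flow reverses or where the polarization angle turns back.

For every $\rho$ and $k$, a pinned solution exists for an open and dense set of splittings $b$. More can be said for a tilted ring,

$$\rho=1+\tau\cos\theta,\qquad 0<\tau<1,$$

whose downhill point is $\theta=0$. Take $k=\frac12$. We may assume $\Delta>0$ or $\delta>0$ below, since changing the sign of $b$ only shifts $\alpha$ by $\pi/2$.

(i) *TE-TM splitting.* For every $\Delta>0$ and all sufficiently small $\tau$, Eq. (6) has exactly two solutions. Both are nondegenerate, and exactly one is pinned. The pinned one has $\alpha_0'>0$ if $\Delta<\Delta_*\approx0.48$.

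(ii) *Birefringence along the tilt.* For every $\delta>0$ and every $\tau$, there is a pinned solution with $\alpha_0'>0$.

In both cases the pinned pattern is mirror symmetric about the tilt axis. In case (i), Theorem 1 therefore gives exactly one stable state of bounded energy for each half-integer $m$, and the tilt alone fixes its orientation.

Now take a uniform pump, $G=P-\Gamma n$ with $\Gamma>0$, and define

$$h(\theta)=\Big(1-\frac{\tau^2}2+\frac\tau2\cos\theta\Big)\sin\theta,\qquad h_*=\max h,\qquad m_c=\frac{\Gamma\,\tau\,h_*}{(1+\eta^2)\sqrt{1-\tau^2}} .\tag{8}$$

**Theorem 2.** *In cases (i) and (ii), for every half-integer $m$ and sufficiently large $\Lambda$, the stable state has*

$$c_m(\theta)=\frac{2\sqrt{1-\tau^2}\;\alpha_0'}{\gamma\Lambda\rho^2}\Big[m-m_c\frac{h(\theta)}{h_*}\Big]+O(\Lambda^{-2}).\tag{9}$$

*When $\alpha_0'>0$, the handedness flips exactly twice around the ring if $|m|<m_c$, and never if $|m|>m_c$. The states $m$ and $-m$ are exact mirror images, with $c_{-m}(\theta)=-c_m(-\theta)$.*

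For weak tilt, $m_c\simeq\Gamma\tau/(1+\eta^2)$. The pair $m=\pm\frac12$ becomes spin-flipping when $m_c$ passes $\frac12$, the pair $m=\pm\frac32$ when it passes $\frac32$, and so on. The restriction on $\tau$ in case (i) does not involve $\Gamma$, so $m_c$ can be arbitrarily large.

For $m_c\gg|m|$ the states $\pm m$ have the main qualitative features reported in Ref. [3]. They share their linear polarization up to $O(\Lambda^{-1})$, and their circular polarization up to a fraction of order $|m|/m_c$. The handedness is opposite on the two sides of the gradient. By mirror symmetry, a mirror-symmetric ensemble of initial conditions reaches the two states with equal probability. If $\tau$ and $b$ are small, then

$$\alpha\simeq\theta/2,\qquad c\simeq\frac{m-m_c\sin\theta}{\gamma\Lambda}.$$

Up to the choice of axes and the small offset $m/\gamma\Lambda$, this is the pattern (4) to first order in $\zeta$.

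The last result holds at every interaction strength. It shows that, without any splitting, gain and loss are needed for the half-quantum flip and can make it large.

**Theorem 3.** *Let $b=0$, and let $\Lambda,\gamma>0$ and $\eta\ge0$ be arbitrary. Here $\rho$ need not be positive.*

*(a) If $G$ is constant, then whatever the potential, $c$ never vanishes in a steady state of the form (3) with $|k|=|m|=\frac12$.*

*(b) Let $0<\zeta<\pi/2$ and $0<\sinh\xi<\min(\tan\zeta,\cot\zeta)$. For any $\Gamma$ there are smooth functions $\rho(\theta)$ and $P(\theta)$ such that (1), with $G=P-\Gamma n$, has the steady state*

$$\begin{pmatrix}\psi_+\\ \psi_-\end{pmatrix}=A(\theta)\begin{pmatrix}\cos\frac\zeta2-\sin\frac\zeta2\;e^{i\theta-\xi}\\[2pt] \sin\frac\zeta2+\cos\frac\zeta2\;e^{i\theta-\xi}\end{pmatrix},\qquad c=\frac{\cos\zeta\sinh\xi-\sin\zeta\cos\theta}{\cosh\xi},\tag{10}$$

*with $A$ given by (A8). This state has $k=m=\frac12$ and flips its spin. As $\xi\to0$, its Stokes vector tends uniformly to (4).*

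## III. Discussion and Future Directions

Within this model the spin flip is a nonequilibrium effect, and it is not a topological property. The flipping state has the same winding numbers as a Rubo state, and letting $\zeta\to0$ in (4) deforms one into the other.

Three predictions can be tested. Equation (7) relates the circular polarization to two quantities that are measured independently, the phase gradient and the polarization angle. Equation (9) says that the two flip points lie together on one side of the gradient axis, and change sides when the circulation reverses; this calls for single-shot polarimetry. Finally, stirring the ring at fixed $k$ should give spin-flipping states with $m=\frac32,\frac52,\dots$, until the flip disappears at $m_c$.

We do not claim a quantitative fit to Ref. [3]. Stability is proved for large $\Lambda$ at fixed $\eta$, where $c$ is far below the fitted value $0.57$. The states (10) come arbitrarily close to that value, but they need a tailored potential and pump, their density becomes strongly peaked as $\xi\to0$, and we have not proved them stable. For weak tilt and splitting, (9) makes $|c|$ slightly larger uphill, whereas Ref. [3] reports it larger downhill. The model also omits the radial flow from the pump spot, so the optical spin-Hall effect may add to the mechanism found here. Which winding numbers are selected during condensation remains open.

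## Appendix. Supplementary Information

**Steady-state equations.** Put $\phi_\pm=\chi\mp\alpha$, $w=\bar b\,e^{2i\alpha}$ and $\nu=1+\eta^2$. A steady state satisfies $(H\psi)_\pm/\psi_\pm=(G_\pm+i\Omega)/(i+\eta)$. The imaginary and real parts are

$$(n_\pm\phi_\pm')'\pm\sqrt{n_+n_-}\;\mathrm{Im}\,w=n_\pm(G_\pm-\eta\Omega)/\nu,\tag{A1}$$

$$-\frac{(\sqrt{n_\pm})''}{\sqrt{n_\pm}}+\phi_\pm'^2+\Lambda(n-\rho\pm\gamma s)-\sqrt{\frac{n_\mp}{n_\pm}}\;\mathrm{Re}\,w=(\eta G_\pm+\Omega)/\nu.\tag{A2}$$

We write $n_\pm=\frac12\rho\,e^{2x_\pm}$ and $x=(x_+,x_-)$. The $L^2$ norm is $\|\cdot\|$, and the norm of the periodic Sobolev space $H^p$ is $\|\cdot\|_p$. Recall that $H^1$ is an algebra whose norm controls the maximum norm. Constants $C$ do not depend on $\Lambda$.

The construction of stable states with prescribed winding at large coupling goes back to Jimbo, Morita and Zhai [12], for the scalar Ginzburg-Landau equation. Here $E$ need not decrease in time, and the steady states are not critical points of $E$, so the stability argument has to control gain and loss as well.

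**Construction of the steady states.** We prove Theorem 1(a). At $x=0$, the sum and difference of (A1) are (5) and (6). Their linearization with respect to $(\chi,\Omega,\alpha)$ is

$$(X,\omega,Y)\mapsto\big((\rho X')'+\eta\rho\,\omega/\nu,\ \mathcal JY\big),\qquad \oint X\,d\theta=0 .$$

For periodic $X,Y\in H^2$ and real $\omega$, this is a bijection onto $L^2\times L^2$. By the implicit function theorem, (A1) has a locally unique solution $(\chi,\Omega,\alpha)=\Phi(x)$ for small $x\in H^1$, once the mean of $\chi$ is fixed. The map $\Phi$ is smooth, with the phases measured in $H^2$, and does not depend on $\Lambda$.

Inserting $\Phi(x)$ in (A2) gives

$$\mathcal Ax=g(x)+\frac{\rho'}\rho x'+x'^2+\Lambda r(x),\qquad \mathcal A=-\partial_\theta^2+\Lambda\rho M,\tag{A3}$$

where squares and exponentials act componentwise, and

$$M=\begin{pmatrix}1+\gamma&1-\gamma\\1-\gamma&1+\gamma\end{pmatrix},\qquad r(x)=-\tfrac12\rho M(e^{2x}-1-2x),$$

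$$g_\pm(x)=\frac{(\sqrt\rho)''}{\sqrt\rho}-\phi_\pm'^2+e^{x_\mp-x_\pm}\,\mathrm{Re}\,w+\frac{\eta G_\pm+\Omega}\nu .$$

The maps $g$ and $r$ are smooth near $0$ in $H^1$ and independent of $\Lambda$, and $r$ vanishes to second order. The eigenvalues of $M$ are $2$ and $2\gamma$, so $\mathcal A$ is positive and invertible.

Multiplying $\mathcal Ax$ by $x$ and integrating gives $\Lambda\|x\|+\Lambda^{1/2}\|x'\|\le C\|\mathcal Ax\|$. Applying the same bound to $\mathcal Ax'=(\mathcal Ax)'-\Lambda\rho'Mx$, we obtain for $\Lambda\ge1$

$$\|x\|_*:=\Lambda\|x\|_1+\Lambda^{1/2}\|x\|_2\le C_0\|\mathcal Ax\|_1 .$$

Consider the ball $\|x\|_*\le C_0\|g(0)\|_1+1$. As maps from this ball to $H^1$, the four terms on the right of (A3) have Lipschitz constants $O(\Lambda^{-1})$, $O(\Lambda^{-1/2})$, $O(\Lambda^{-1})$ and $O(\Lambda^{-1})$. For large $\Lambda$, the contraction principle gives a unique solution in the ball. It is smooth by (A1) and (A2).

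The smooth function $\hat x=(\Lambda\rho M)^{-1}g(0)$ lies in the ball and solves (A3) up to an error $O(\Lambda^{-1})$ in $H^1$. Hence $\|x-\hat x\|_*=O(\Lambda^{-1})$, that is,

$$\|x-\hat x\|_1=O(\Lambda^{-2}),\qquad\|x-\hat x\|_2=O(\Lambda^{-3/2}).$$

At $x=0$ we have $G_+=G_-$, so $g_+(0)-g_-(0)=4\chi_0'\alpha_0'$. Therefore $\hat x_+-\hat x_-=2\chi_0'\alpha_0'/(\gamma\Lambda\rho)$. Since $c=\tanh(x_+-x_-)$, part (a) follows.

**Stability.** We prove Theorem 1(b). Use the real inner product $\langle Z_1,Z_2\rangle=\mathrm{Re}\oint\bar Z_1\cdot Z_2\,d\theta$, and regard $E$ as a function of $x+i\phi$. In the frame rotating at frequency $\Omega$, Eq. (1) becomes

$$n_\pm\,\partial_t(x_\pm+i\phi_\pm)=-\tfrac12(i+\eta)(\nabla E)_\pm+n_\pm(G_\pm+i\Omega).$$

The last term does not depend on the phases. A small perturbation $Z=u+iv$ of $x+i\phi$ thus obeys

$$N\,\partial_tZ=-(i+\eta)\mathcal LZ+Bu .\tag{A4}$$

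Here $N=\mathrm{diag}(n_+,n_-)$, the symmetric operator $\mathcal L$ is half the Hessian of $E$, and the matrix $B(\theta)$ is bounded uniformly in $\Lambda$.

Expanding (2) to second order gives $Q:=\langle Z,\mathcal LZ\rangle=Q_1(u)+Q_2(v)+2Q_3(u,v)$, with

$$Q_1=\oint\Big[\sum_\pm\big(n_\pm u_\pm'^2+2n_\pm'u_\pm u_\pm'\big)+2\Lambda\,(Nu)\cdot M(Nu)\Big]d\theta+O(\|u\|^2),$$

$$Q_2=\oint\Big[\sum_\pm n_\pm v_\pm'^2+\sqrt{n_+n_-}\;\mathrm{Re}\,w\;(v_--v_+)^2\Big]d\theta,$$

$$Q_3=\oint\Big[2\sum_\pm n_\pm\phi_\pm'u_\pm v_\pm'+\sqrt{n_+n_-}\;\mathrm{Im}\,w\;(u_++u_-)(v_--v_+)\Big]d\theta.$$

The $O(\|u\|^2)$ term is uniform in $\Lambda$, because $n_\pm'$, $\phi_\pm'$ and $\Lambda(n_\pm-\rho/2)$ are bounded. Let $[v]^2=\|v'\|^2+\|v_+-v_-\|^2$. This is equivalent to the squared $H^1$ norm modulo a global phase. For large $\Lambda$,

$$Q_1(u)\ge C^{-1}\big(\|u'\|^2+\Lambda\|u\|^2\big),\qquad|Q_3(u,v)|\le C\|u\|\,[v].\tag{A5}$$

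With $v_\pm=X\mp Y$, we also have

$$Q_2=\oint\big(\rho X'^2+Y\mathcal JY\big)\,d\theta+O(\Lambda^{-1})[v]^2 .$$

So $Q_2$ is nondegenerate modulo the global phase, uniformly in $\Lambda$.

Pairing $\mathcal LZ$ with $u$ and using (A5) gives

$$\Lambda\|u\|\le C(\|\mathcal LZ\|+[v]).$$

Next pair $\mathcal LZ$ with $i\tilde v$, where $\oint(\tilde v_++\tilde v_-)\,d\theta=0$, so that $\|\tilde v\|\le C[\tilde v]$. Taking the supremum over $[\tilde v]=1$ and using the nondegeneracy of $Q_2$ gives

$$[v]\le C(\|\mathcal LZ\|+\|u\|).$$

For large $\Lambda$ these combine to

$$\Lambda\|u\|+[v]\le C\|\mathcal LZ\|,\qquad\text{and hence}\qquad|Q|\le C\|\mathcal LZ\|^2 .$$

The term $Bu$ in (A4) is therefore smaller than the relaxation term by a factor $O(\Lambda^{-1})$. For large $\Lambda$,

$$\frac{dQ}{dt}=-2\eta\langle\mathcal LZ,N^{-1}\mathcal LZ\rangle+2\langle\mathcal LZ,N^{-1}Bu\rangle\le-C^{-1}\|\mathcal LZ\|^2\le-\lambda|Q|,\tag{A6}$$

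with $\lambda>0$ independent of $\Lambda$.

If $\mathcal J>0$, then by (A5) the form $Q$ is equivalent to the squared $H^1$ norm modulo the global phase, and (A6) gives exponential decay. If $\mathcal J$ has a negative eigenvalue, there are initial data with $u=0$ and $Q<0$, and (A6) makes $|Q|$ grow exponentially.

For the nonlinear statement, write the solution as $\psi_\pm e^{Z_\pm-i\Omega t}$. Then $\partial_tZ-(i+\eta)Z''$ is the sum of $(i+\eta)(Z'^2+2Z'\psi'/\psi)$ and a smooth function of $(\theta,Z)$. This is a semilinear parabolic system. Its nonlinearity is smooth from $H^{3/2}$ to $L^2$, and it descends to the quotient by the global phase.

For such systems, an equilibrium is exponentially stable if the spectrum of the linearization has real part bounded above by a negative number. It is unstable if the spectrum meets the right half-plane (Theorems 5.1.1 and 5.1.3 of Ref. [13]). The linear semigroup is analytic, so its growth rate equals its spectral bound, and the two cases above give these two alternatives in $H^{3/2}$. In the stable case the time derivative of the global phase decays exponentially, so that phase converges as well.

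**Absence of other steady states.** We prove Theorem 1(c). The solutions of (6) with winding $k$ form a compact set modulo $\pi$. If all are nondegenerate, there are finitely many.

Take any sequence of steady states with $\Lambda\to\infty$, $E\le E_0$ and winding numbers $(k,m)$. By (2), $\|\psi\|_1\le C$ and $\|n_\pm-\rho/2\|^2\le C/\Lambda$. Thus $x$ is bounded in $H^1$ and tends to zero uniformly. Summing and integrating (A1) bounds $\Omega$, and (A1) then bounds $\phi_\pm'$ in $H^1$.

Equation (A2) now has the form (A3), with a bounded function in place of $g(x)$. Multiplying it by $x$ gives

$$\|x'\|^2+\Lambda\|x\|^2\le C\|x\|+C\max|x|\,\big(\|x'\|^2+\Lambda\|x\|^2\big),$$

so $\|x\|_1\to0$. Along a subsequence the phases converge in $C^1$, and then by (A1) in $H^2$, to a solution of (5) and (6). Eventually they are given by $\Phi(x)$, and $x$ solves (A3).

Let $\tilde x$ be the solution constructed above, and put $d=x-\tilde x$. Subtracting the two equations and multiplying by $d$ gives

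$$\|d'\|^2+\Lambda\|d\|^2\le C\|d\|_1\|d\|+C(\|x\|_1+\|\tilde x\|_1)\big(\|d\|_1^2+\Lambda\|d\|^2\big).$$

For large $\Lambda$ this forces $d=0$. A sequence of additional steady states therefore cannot exist.

**Pinning of the polarization.** For any $b$, the functional $\mathcal F$ has a minimizer $\alpha_0$ with winding $k$, at which $\mathcal J\ge0$. Replacing $b$ by $b+\epsilon e^{2i\alpha_0}$ with $\epsilon>0$ preserves (6) and adds $2\epsilon\rho$ to $\mathcal J$. Pinned solutions persist under small changes of $b$, so they exist for an open and dense set.

*Case (i).* Put $U=2\theta-2\alpha$. At $\tau=0$, Eq. (6) becomes $U''=2\Delta\sin U$, with $U(\theta+2\pi)=U(\theta)+2\pi$. The period of a rotating pendulum is monotonic in its energy, so the solution is unique up to translation. With $U(\pi)=\pi$, it satisfies

$$U'=\frac{2K}\pi\,\mathrm{dn}\frac{K(\theta-\pi)}\pi=1+\sum_{j\ge1}d_j\cos j(\theta-\pi),\qquad d_j=\frac{4q^j}{1+q^{2j}}>0 .$$

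Here $K$ and $q$ are the complete elliptic integral and the nome, and the modulus $\kappa$ is fixed by $2\Delta=(\kappa K/\pi)^2$.

The function $U'$ is a positive zero mode of $\mathcal J$, so zero is the lowest eigenvalue and is simple. The translates $U(\theta-a)$ therefore form a circle of critical points with positive transverse Hessian. By compactness, all solutions for small $\tau$ lie near this circle.

Solving for the transverse directions by the implicit function theorem reduces $\mathcal F$ to a function of $a$. Because $U'^2/4+\Delta\cos U$ is constant, the bracket in $\mathcal F$ equals $(U'-1)^2/2$ plus a constant. The reduced function is thus

$$\text{const}-\frac{\pi\tau}2\cos a\sum_{j\ge1}d_jd_{j+1}+O(\tau^2),$$

with the error bounded in $C^2$. For small $\tau>0$ it has exactly two critical points, a nondegenerate minimum near $a=0$ and a nondegenerate maximum near $a=\pi$.

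The minimum is the pinned solution. Being unique, it is invariant under $\alpha(\theta)\to-\alpha(-\theta)$. As $\tau\to0$, $\min\alpha_0'\to1-K/\pi$. This is positive for $K<\pi$, and $K=\pi$ defines $\Delta_*\approx0.48$.

*Case (ii).* Minimize the integral defining $\mathcal F$ over $[0,\pi]$, with $\alpha(0)=0$ and $\alpha(\pi)=\pi/2$. Replacing $\alpha$ by $\frac12\arccos(\cos2\alpha)$ leaves the integral unchanged, so we may take $0\le\alpha\le\pi/2$. The odd extension of this minimizer solves (6) with $k=\frac12$.

The even periodic function $\mu=\rho\alpha'$ satisfies $\mu'=\delta\rho\sin2\alpha\ge0$ on $[0,\pi]$. Also $\mu(0)>0$, since $\mu(0)=0$ would force $\alpha\equiv0$. Hence $\mu>0$ everywhere. Differentiating gives

$$\mathcal J\mu=-\delta\,(\rho^2)'\sin2\alpha\ge0,$$

and this is not identically zero. Pairing it with the positive lowest eigenfunction of $\mathcal J$ shows that $\mathcal J>0$.

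**Calculation of the threshold.** We prove Theorem 2. For $G=P-\Gamma n$ we have $\eta\Omega_0=P-\Gamma(1+\tau^2/2)$, and (5) becomes

$$(\rho\chi_0')'=-\frac{\Gamma\tau}\nu\Big[\Big(1-\frac{\tau^2}2\Big)\cos\theta+\frac\tau2\cos2\theta\Big]=-\frac{\Gamma\tau}\nu\,h' .$$

Since $h/\rho$ is odd and $\oint d\theta/\rho=2\pi/\sqrt{1-\tau^2}$, the winding condition gives

$$\rho\chi_0'=m\sqrt{1-\tau^2}-\Gamma\tau h/\nu .$$

Inserting this in (7) gives (9).

As a quadratic polynomial in $\cos\theta$, $h'$ is negative at $-1$ and positive at $1$, so it has exactly one root between them. Thus $h$ has one maximum $h_*$, one minimum $-h_*$, and no other critical point. The bracket in (9) therefore has two simple zeros if $|m|<m_c$, and none if $|m|>m_c$. When $\alpha_0'>0$ the same holds for $c_m$, because $\Lambda c_m$ converges in $C^1$.

In cases (i) and (ii), Eq. (1) is invariant under the mirror map $\psi_\pm(\theta)\to\psi_\mp(-\theta)$. This map sends $m$ to $-m$ and fixes $\alpha_0$. By the local uniqueness proved above, it exchanges the two stable states.

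**Results at arbitrary interaction strength.** We first prove Theorem 3(a). If $b=0$ and $G$ is constant, integrating (A1) gives $G=\eta\Omega$. Both currents $n_\pm\phi_\pm'$ are then constant. One component, say $\psi_+$, has winding zero, so $\phi_+'=0$. The other has winding $\pm1$, so $\phi_-'$ never vanishes. For $\sigma=\sqrt{n_+/n_-}$, the difference of the two equations (A2) reads

$$(n_-\sigma')'=\sqrt{n_+n_-}\,\big(2\gamma\Lambda s-\phi_-'^2\big).$$

At the minimum of $\sigma$ the left side is nonnegative, so $s>0$ there. Thus $\min\sigma>1$, and $c>0$ everywhere.

For part (b), we first arrange that $D=-\psi_\pm''/\psi_\pm+\Lambda(n\pm\gamma s)$ is the same for both signs. With $W=\psi_+'\psi_--\psi_-'\psi_+$, this means

$$W'=2\gamma\Lambda s\,\psi_+\psi_- .\tag{A7}$$

For the spinor (10), with $z=e^{i\theta-\xi}$, direct multiplication gives

$$W=-iA^2z,\qquad\psi_+\psi_-=A^2z\,[\cos\zeta+\sin\zeta\,\sinh(\xi-i\theta)],\qquad s=\frac{ny}{\cosh\xi},$$

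where $y=\cos\zeta\sinh\xi-\sin\zeta\cos\theta$ and $n=(1+e^{-2\xi})|A|^2$. Equation (A7) becomes

$$2A'/A+i=2i\gamma\Lambda s\,[\cos\zeta+\sin\zeta\,\sinh(\xi-i\theta)].$$

Its real part is $n'/n^2=\gamma\Lambda(y^2)'$. The real and imaginary parts are therefore solved by

$$n=\frac{n_0}{1-\gamma\Lambda n_0\,y^2},\qquad(\arg A)'=\frac{\gamma\Lambda\,n\,y}{\cosh\xi}\,(\cos\zeta+\sin\zeta\sinh\xi\cos\theta)-\frac12 .\tag{A8}$$

We choose $n_0$ so that $(\arg A)'$ has zero mean. This mean tends to $-\frac12$ as $n_0\to0$. The maximum of $y^2$ is attained only at $\theta=\pi$, where $y$ and $\cos\zeta-\sin\zeta\sinh\xi$ are both positive. The mean therefore diverges to $+\infty$ as $\gamma\Lambda n_0\,y(\pi)^2$ increases to 1. A suitable $n_0$ exists by continuity, and $A$ is then smooth and periodic, with no zeros and no winding.

The condition $\sinh\xi<\cot\zeta$ is equivalent to $e^{-\xi}>\tan(\zeta/2)$. It gives $\psi_+$ and $\psi_-$ the windings $0$ and $1$, so $k=m=\frac12$. The condition $\sinh\xi<\tan\zeta$ makes $c$ change sign. The steady-state equation holds with $\Omega=0$ if

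$$P=\Gamma n-\nu\,\mathrm{Im}\,D,\qquad\Lambda\rho=\mathrm{Re}\,D+\eta\,\mathrm{Im}\,D .$$

Finally, as $\xi\to0$ we have $c\to-\sin\zeta\cos\theta$ and $2\bar\psi_+\psi_-/n\to\cos\zeta\cos\theta+i\sin\theta$, which is the pattern (4).
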